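\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all,cmtip]{xy}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{subsection}

\newcommand{\sF}{\mathscr F}
\newcommand{\sM}{\mathscr M}
\newcommand{\sO}{\mathscr O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frac}{Frac}

\title[Taylor series and nearby cycles]{Taylor series and the ramification bound for nearby cycles of \'etale sheaves}
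\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hu and Teyssier which bounds the slopes of the nearby cycles of an \'etale sheaf by its logarithmic slopes along the special fiber. A Taylor expansion shows that the sheaf is locally unchanged by a small perturbation of the uniformizer of the base, and an argument of Fontaine turns this invariance into the bound. Singular supports, characteristic cycles and semi-continuity theorems are not used. The proof applies to semi-stable pairs over any henselian trait of equal characteristic with perfect residue field.
\end{abstract}
\maketitle

This article is concerned with the following question: how far down the ramification filtration can the Galois group of a local field act non-trivially on the nearby cycles of an \'etale sheaf?

Fix a henselian trait $S$ whose residue field is perfect of characteristic $p>0$. Write $s$ and $\eta$ for its closed and generic points, $G$ for the absolute Galois group of $\eta$, and $(G^a)_{a>0}$ for the upper numbering filtration of $G$. The coefficient ring $\Lambda$ is a finite field of characteristic $\ell\neq p$.

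On a semi-stable $S$-scheme, the nearby cycles of the constant sheaf are tame \cite{RZ}. One thus expects that, for other sheaves, the wild monodromy is controlled by the ramification of the sheaf alone. Leal \cite{Leal} conjectured a precise bound of this kind for compactly supported cohomology, in terms of the logarithmic filtration of Abbes and Saito. She proved it in equal characteristic for rank one sheaves on relative curves, by means of the conductor formula of Kato and Saito. We prove the following local form of the bound (Theorem \ref{main}).

\begin{theorem}\label{intromain}
Assume that $S$ has characteristic $p$. Let $(X,Z)$ be a semi-stable pair over $S$ \textup{(see \ref{semistable})}, with structure map $f:X\to S$, and let $j:U=X\setminus Z\to X$ be the inclusion. Let $\sF$ be a locally constant constructible sheaf of $\Lambda$-modules on $U$, tamely ramified along the horizontal part of $Z$. Denote by $r$ the largest logarithmic slope of $\sF$ at the generic points of $X_s$.

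Then $G^a$ acts trivially on $R^i\Psi(j_!\sF,f)$ for all $a>r$ and all $i\geq 0$.
\end{theorem}

When $f$ is smooth and $S$ is the henselization of a smooth curve over a perfect field, this is the main theorem of Hu and Teyssier \cite[Th.~5.7]{HT}. Hu \cite{Hu} later removed the smoothness assumption on $f$, for the same traits $S$. Neither restriction plays a role in our argument, so we obtain the equal characteristic case of \cite[Conj.~5.8]{HT} and of Leal's bound (Corollary \ref{global}). The method says nothing in mixed characteristic.

The proofs in \cite{HT} and \cite{Hu} twist $\sF$ by a very ramified sheaf from the base and show that the tame nearby cycles of the twist vanish. They rest on Beilinson's singular support \cite{Bei}, on Saito's characteristic cycle \cite{SaitoCC}, and on semi-continuity theorems for conductors. In \cite{HT}, the horizontal part of $Z$ then requires a further d\'evissage.

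Our approach involves no computation of cohomology. We may take $S=\Spec k[[t]]$. For a finite extension $E$ of $K=k((t))$ and an element $\eps\in E$ of positive valuation, consider the embedding
\[
\iota_\eps:K\longrightarrow E,\qquad t\longmapsto t(1+\eps).
\]
The proof has three steps.
\begin{enumerate}
\item Expand the functions on a covering which trivializes $\sF$ in Taylor series along $t\mapsto t(1+u)$. The coefficient of $u^n$ has a pole of order at most $rn$ along the special fiber, and no other pole. By normality, this can be checked in codimension one, where it follows from the definition of the Abbes--Saito filtration.
\item These series therefore converge at $u=\eps$ as soon as $v(\eps)>r$. Their sums identify, locally, the base changes of $(X,\sF)$ by $\iota_0$ and by $\iota_\eps$.
\item Let $L/K$ be the extension cut out by a stalk of the nearby cycles. By the second step, $\iota_\eps$ extends to $L$ whenever $E\supset L$ and $v(\eps)>r$. A computation with an Eisenstein polynomial then shows that the breaks of $L/K$ are at most $r$.
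\end{enumerate}
The model for the first two steps is the Artin--Schreier covering $w^p-w=b/t^n$. If $v(\eps)>n$, the perturbation changes the right-hand side by an element of the maximal ideal, so it does not change the covering over a henselian local ring.

Apart from textbook algebra, we use the definition and first properties of the Abbes--Saito filtrations (\ref{AS}), the connectedness of the formal fibers of an excellent henselian local ring (\ref{perturb}), and Deligne's theorems that nearby cycles are constructible and commute with a change of trait (\ref{nearby}). No result of \cite{HT} or \cite{Hu} is used.

Several ideas are borrowed. The computation in the third step is the one made by Fontaine for his property $(P_m)$ \cite[Prop.~1.4, 1.5]{Fontaine}, and Yoshida \cite[Prop.~3.3]{Yoshida} removed its error term by enlarging the field. The principle that bounded ramification is insensitive to small perturbations goes back to Krasner and Deligne \cite{DeligneLocal}. Proposition \ref{radius} is an elementary version of one direction of a known relation between ramification and the splitting of coverings near the diagonal. Compare the dilatations of \cite{SaitoWild}, and the thickening spaces and radii of convergence of \cite{Xiao}. Tame extensions of large degree are used to compare the two filtrations in \cite{HT} and in \cite{Hu}, where the strategy is attributed to Saito. What we add is the use of normality to carry the Taylor estimate to every closed point, and the combination of the resulting invariance with Fontaine's argument.

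Section 1 recalls the ramification filtrations and proves the form of Fontaine's lemma that we need. Section 2 bounds Taylor coefficients over a discrete valuation field. Section 3 proves the invariance of coverings, and Section 4 deduces Theorem \ref{intromain}.

\section{Background on the ramification of local fields}

\subsection{}\label{AS}
Let $\cK$ be a complete discrete valuation field of characteristic $p$, with arbitrary residue field and absolute Galois group $G_\cK$. Let $\Omega$ be the completion of an algebraic closure of $\cK$, with the valuation $v$ for which $v(\cK^\times)=\bZ$. Abbes and Saito define two decreasing filtrations $G_\cK^a$ and $G^a_{\cK,\log}$ of $G_\cK$, indexed by the rational numbers $a>0$. We need three facts, the first of which is the definition of $G^a_\cK$.

\begin{itemize}
\item[(i)] \cite[\S3.1]{AS1} Let $\cL\subset\Omega$ be a finite Galois extension of $\cK$. Choose generators $z=(z_1,\dots,z_l)$ of the $\sO_\cK$-algebra $\sO_\cL$, and let $I\subset\sO_\cK[T_1,\dots,T_l]$ be the ideal of their relations. Let $Y^a$ be the affinoid subdomain of the closed unit polydisc over $\Omega$ defined by $v(P)\geq a$ for all $P\in I$. Then $G^a_\cK$ acts trivially on $\cL$ if and only if the points $\sigma(z)$, for $\sigma\in\Gal(\cL/\cK)$, lie in pairwise distinct connected components of $Y^a$.

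\item[(ii)] \cite[Prop.~3.15]{AS1} We have $G_\cK^{a+1}\subset G^a_{\cK,\log}$, and $G^a_{\cK,\log}$ is contained in the wild inertia group.

\item[(iii)] \cite[Lemma~5.2]{AS2} Let $\cK'/\cK$ be an extension of complete discrete valuation fields with separable residue extension and with ramification index $N$ prime to $p$. Then $G_{\cK'}\to G_\cK$ maps $G^{Na}_{\cK',\log}$ onto $G^a_{\cK,\log}$.
\end{itemize}

For $r\geq0$, we say that $\cL/\cK$ has \emph{logarithmic ramification at most $r$} if $G^a_{\cK,\log}$ acts trivially on $\cL$ for all rational $a>r$. By (ii), a tame extension has logarithmic ramification at most $0$. The \emph{largest logarithmic slope} of a finite $\Lambda$-module with continuous $G_\cK$-action is the least $r\geq 0$ such that $G^a_{\cK,\log}$ acts trivially on it for all rational $a>r$.

\subsection{}\label{iota}
Let $k$ be an algebraically closed field of characteristic $p$. Put $R=k[[t]]$ and $K=k((t))$, and normalize the valuation $v$ on finite extensions of $K$ by $v(t)=1$. If $E/K$ has degree $e$, then $v(E^\times)=\frac1e\bZ$. For $\eps$ in the maximal ideal $\fm_E$ of $\sO_E$, let
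\[
\iota_\eps:K\longrightarrow E
\]
be the continuous $k$-embedding which sends $t$ to $t(1+\eps)$. It makes $\sO_E$ a finite $R$-algebra, and $\iota_0$ is the given inclusion.

\begin{lemma}[after Fontaine]\label{fontaine}
Let $L/K$ be a finite Galois extension whose largest upper numbering break is $\rho>0$. Let $E/L$ be a finite extension such that $e=[E:K]$ satisfies $1/e<\rho$. Then $\fm_E$ contains elements $\eps$ of valuation $\rho-1/e$, and for none of them does $\iota_\eps$ extend to an embedding $L\to E$.
\end{lemma}

\begin{proof}
Let $z$ be a uniformizer of $L$. Its minimal polynomial $P=\sum c_iT^i$ over $K$ is an Eisenstein polynomial. Put
\[
h(w)=\sum_{\sigma\in\Gal(L/K)}\min\bigl(w,v(\sigma z-z)\bigr),\qquad \mu=\max_{\sigma\neq1}v(\sigma z-z)\in\tfrac1e\bZ .
\]
The formula for the Herbrand function in \cite[IV, \S3, Lemme~3]{Serre} gives $h(\mu)=\rho+1$. In particular $\rho\in\frac1e\bZ$, so $\eps$ exists. The function $h$ is increasing, and at least two of its terms are equal to $w$ for all $w\leq\mu$. Hence $h(\mu-1/e)\leq\rho+1-2/e$, and
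\begin{equation}\label{gap}
\rho+1-1/e\notin h\bigl(\tfrac1e\bZ\bigr).
\end{equation}

Suppose that $\iota_\eps$ extends to $L$, and let $z'\in E$ be the image of $z$. Then $\sum\iota_\eps(c_i)z'^i=0$, so that $v(z')>0$ and
\[
P(z')=\sum_{i<\deg P}\bigl(c_i-\iota_\eps(c_i)\bigr)z'^i .
\]
For $c=a_1t+a_2t^2+\cdots\in tR$, we have $\iota_\eps(c)-c\in a_1t\eps+t^2\eps\,\sO_E$. Since $v(c_0)=1$, the term of index $0$ in the sum has valuation $v(t\eps)$, and the other terms have larger valuation. Thus $v(P(z'))=\rho+1-1/e$.

Replacing $z$ by a conjugate changes neither $P$ nor $h$. So we may assume that $z$ is a root of $P$ nearest to $z'$. Put $w=v(z'-z)\in\frac1e\bZ$. Then $v(z'-\sigma z)=\min(w,v(\sigma z-z))$ for every $\sigma$. Summing over $\sigma$ gives $v(P(z'))=h(w)$, contrary to \eqref{gap}.
\end{proof}

\section{Growth of Taylor coefficients}

\subsection{}\label{taylor}
A \emph{Taylor map} on a ring $C$ is a ring homomorphism
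\[
\tau:C\longrightarrow C[[u]],\qquad \tau(b)=\sum_{n\geq0}D_n(b)u^n,\qquad\text{with } D_0=\mathrm{id}.
\]
Let $C\to C'$ be formally \'etale, for instance an \'etale map, a localization, a henselization or a finite separable field extension. Lifting modulo the successive powers of $u$ gives the following.
\begin{itemize}
\item[(i)] For any ring $Q$, two homomorphisms $C'\to Q[[u]]$ which agree on $C$ and agree modulo $u$ are equal.
\item[(ii)] A Taylor map on $C$ extends uniquely to a Taylor map on $C'$. By uniqueness, the extension commutes with the $C$-automorphisms of $C'$.
\end{itemize}
We keep the letters $\tau$ and $D_n$ for all such extensions.

\begin{proposition}\label{radius}
Let $\cK$ be as in \ref{AS}, with uniformizer $\pi$. Let $\tau$ be a Taylor map on $\sO_\cK$ such that $\tau(\pi)\in\pi\sO_\cK[[u]]$. Let $\cL/\cK$ be a finite Galois extension with logarithmic ramification at most $r$. Then
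\[
v(D_n(b))\geq-rn\qquad\text{for all } b\in\sO_\cL \text{ and } n\geq0 .
\]
\end{proposition}

\begin{proof}
Step 1. Let $a>0$ be a rational number such that the non-logarithmic group $G_\cK^a$ acts trivially on $\cL$. We show that $v(D_n(b))\geq-an$ for $b\in\sO_\cL$.

Choose $\delta\in\Omega$ of valuation $a$, and consider the homomorphism
\[
\tau_\delta:\cL\longrightarrow\Omega[[u]],\qquad b\longmapsto\sum_nD_n(b)\delta^nu^n .
\]
Let $\Omega\langle u\rangle$ be the ring of functions on the closed unit disc $\mathbb D$, and let $\sO_\Omega\langle u\rangle$ be the subring of series with integral coefficients. It suffices to prove that $\tau_\delta(\sO_\cL)\subset\sO_\Omega\langle u\rangle$. We have
\begin{equation}\label{congruence}
\tau_\delta(c)\in c+\delta\,\sO_\Omega\langle u\rangle\qquad\text{for } c\in\sO_\cK .
\end{equation}
Moreover $\tau_\delta(\pi)\in\pi(1+\delta\,\sO_\Omega\langle u\rangle)$ is invertible in $\Omega\langle u\rangle$. So $\tau_\delta$ maps $\cK$ into $\Omega\langle u\rangle$, and
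\[
\mathbb D'=\Sp\bigl(\cL\otimes_{\cK,\tau_\delta}\Omega\langle u\rangle\bigr)\longrightarrow\mathbb D
\]
is a finite \'etale covering. Its fiber over $u=0$ is the set of $\cK$-embeddings $\sigma:\cL\to\Omega$.

Take $z$ and $I$ as in \ref{AS}(i). The functions $z_i\otimes1$ on $\mathbb D'$ are integral over $\sO_\Omega\langle u\rangle$, so they define a morphism from $\mathbb D'$ to the closed unit polydisc. For $P\in I$, they are annihilated by the polynomial obtained by applying $\tau_\delta$ to the coefficients of $P$. By \eqref{congruence}, it follows that $v(P(z\otimes1))\geq a$ at every point of $\mathbb D'$, where $P$ is now viewed as a polynomial over $\Omega$. We thus have a morphism $\mathbb D'\to Y^a$, which sends the point $\sigma$ over $u=0$ to $\sigma(z)$.

By \ref{AS}(i), the points over $u=0$ therefore lie in distinct connected components of $\mathbb D'$. As $\mathbb D$ is connected, every component of $\mathbb D'$ has degree one over $\mathbb D$. The component through the inclusion $\cL\subset\Omega$ gives a homomorphism $\cL\to\Omega\langle u\rangle$ which agrees with $\tau_\delta$ on $\cK$ and modulo $u$. By \ref{taylor}(i), it is $\tau_\delta$. So the elements of $\tau_\delta(\sO_\cL)$ lie in $\Omega\langle u\rangle$. Being integral over $\sO_\Omega\langle u\rangle$, they have Gauss norm at most $1$, as required.

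Step 2. Let $a>r$ be rational and let $N\geq1$ be prime to $p$. Put $\pi'=\pi^{1/N}$ and $\cK'=\cK(\pi')$, so that $\sO_{\cK'}=\sO_\cK[\pi']$. The series $\tau(\pi')/\pi'$ is the $N$-th root of $\tau(\pi)/\pi$ with constant term $1$, so it lies in $\sO_\cK[[u]]$. Hence $\tau$ is a Taylor map on $\sO_{\cK'}$ with $\tau(\pi')\in\pi'\sO_{\cK'}[[u]]$. By \ref{AS}(ii) and (iii), the group
\[
G_{\cK'}^{Na+1}\subset G_{\cK',\log}^{Na}=G^a_{\cK,\log}
\]
acts trivially on $\cL\cK'$. The normalized valuation of $\cK'$ is $Nv$, so Step 1 for $\cL\cK'/\cK'$ gives $v(D_n(b))\geq-(a+1/N)n$ for $b\in\sO_\cL$. We conclude by letting $N\to\infty$ and $a\to r$.
\end{proof}

\section{Invariance of a covering after a change of uniformizer}

\subsection{}\label{setting}
We keep the notation of \ref{iota}. Fix integers $0\leq m\leq q<d$, and put
\[
A_0=R[y_1,\dots,y_d]/(y_{q+1}\cdots y_d-t),\qquad g=t\,y_1\cdots y_m .
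\]
The smooth case is $q=d-1$, where $y_d=t$. Let $A$ be the henselization of $A_0$ at a maximal ideal containing $t$, and put $W=\Spec A[1/g]$. The local ring $A$ is regular with residue field $k$, and $A/gA$ is reduced. Hence $g$ is a uniformizer at every height one prime containing it, and the same holds for $t$.

Let $V\to W$ be a connected finite \'etale Galois covering with group $\Gamma$. Let $B$ be the normalization of $A$ in $V$. It is a normal domain, finite over $A$, and $V=\Spec B[1/g]$. A height one prime $\fq$ of $B$ lies over a height one prime $\fp$ of $A$. We write $\cL_\fq/\cK_\fp$ for the Galois extension obtained by completing the fraction fields at these primes.

In this section we fix $r\geq0$ and assume the following for every height one prime $\fq$ of $B$ containing $g$:
\begin{equation}\label{hyp}
\cL_\fq/\cK_\fp\ \text{ has logarithmic ramification at most }\
\begin{cases} r&\text{if } t\in\fq,\\ 0&\text{if } t\notin\fq.\end{cases}
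\end{equation}

The substitutions
\[
t\longmapsto t(1+u),\qquad y_d\longmapsto y_d(1+u),\qquad y_i\longmapsto y_i\quad(i<d)
\]
define a $k$-linear Taylor map $\tau$ on $A_0$, with $\tau(g)=g(1+u)$. By \ref{taylor}(ii), it extends to $A$, to $B[1/g]$ and to $\Frac B$, and it commutes with $\Gamma$.

\begin{proposition}\label{poles}
For every $n\geq0$, we have $t^{\lceil rn\rceil}D_n(B)\subset B$.
\end{proposition}

\begin{proof}
Let $b\in B$. We know that $D_n(b)\in B[1/g]$. Since $B$ is noetherian and normal, it suffices to show that $t^{\lceil rn\rceil}D_n(b)\in B_\fq$ for every height one prime $\fq$ containing $g$.

Put $\fp=\fq\cap A$. The Taylor map extends to $A_\fp$. Since $\tau(g)=g(1+u)$, each $D_n$ preserves the ideals $g^jA_\fp$, so $\tau$ extends by continuity to $\sO_{\cK_\fp}$. Its further extension to $\cL_\fq$ agrees on $\Frac B$ with the one above, by \ref{taylor}(i). Apply Proposition \ref{radius} with $\pi=g$. If $t\notin\fq$, we get $v(D_n(b))\geq0$. If $t\in\fq$, we get $v(D_n(b))\geq-rn$, and $v(t)=1$. In both cases $t^{\lceil rn\rceil}D_n(b)\in B_\fq$.
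\end{proof}

\subsection{}\label{perturb}
Let $E/K$ be a finite extension. Put $A_E=A\otimes_{R,\iota_0}\sO_E$ and $W_E=\Spec A_E[1/g]$. The ring $A_E$ is local, henselian and excellent \cite[18.7.6]{EGA}. Let $\wh A_E$ be its completion. As for any excellent henselian local ring, the faithfully flat map $\Spec\wh A_E\to\Spec A_E$ has geometrically connected fibers \cite[18.9.1]{EGA}.

For $\eps\in\fm_E$, the substitution $y_d\mapsto y_d(1+\eps)$ is an isomorphism of $\sO_E$-algebras
\[
\sO_E[y_1,\dots,y_d]/\bigl(y_{q+1}\cdots y_d-t(1+\eps)\bigr)\xrightarrow{\ \sim\ }\sO_E[y_1,\dots,y_d]/(y_{q+1}\cdots y_d-t),
\]
and it is the identity modulo $\fm_E$. Its source and target are the base changes of $A_0$ by $\iota_\eps$ and $\iota_0$. Since henselization commutes with finite base change, it induces an isomorphism of $\sO_E$-algebras
\begin{equation}\label{basechange}
A\otimes_{R,\iota_\eps}\sO_E\xrightarrow{\ \sim\ }A_E .
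\end{equation}
Let $\alpha_\eps:A\to A_E$ be its restriction to $A$. Thus $\alpha_0$ is the canonical map. As $\alpha_\eps(g)=g(1+\eps)$, we get a morphism $W_E\to W$, also denoted by $\alpha_\eps$.

\begin{theorem}\label{invariance}
If $v(\eps)>r$, then the $\Gamma$-torsors $\alpha_0^*V$ and $\alpha_\eps^*V$ over $W_E$ are isomorphic.
\end{theorem}

\begin{proof}
Put $\wh B=B\otimes_{A,\alpha_0}\wh A_E$. This ring is finite over $\wh A_E$, hence $t$-adically complete and separated. It has no $t$-torsion, because $\wh A_E$ is flat over $A$. Give $\wh B[1/t]$ the topology defined by the subgroups $t^j\wh B$. For $b\in B$, Proposition \ref{poles} gives
\[
D_n(b)\eps^n\in\eps^nt^{-\lceil rn\rceil}\wh B,\qquad\text{where}\quad v\bigl(\eps^nt^{-\lceil rn\rceil}\bigr)\geq n(v(\eps)-r)-1 .
\]
So we may evaluate $\tau(b)$ at $u=\eps$. This defines a $\Gamma$-equivariant ring homomorphism
\[
\beta:B\longrightarrow\wh B[1/t],\qquad\beta(b)=\sum_{n\geq0}D_n(b)\eps^n .
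\]
Since $D_n(A)\subset A$, the same series defines a local homomorphism $A\to\wh A_E$. It agrees with $\alpha_\eps$ on $A_0$, hence on $A$ by the universal property of henselization.

Put $\wh W=\Spec\wh A_E[1/g]$. After inverting $g$, the map $\beta$ gives a $\Gamma$-equivariant morphism $\alpha_0^*V\times_{W_E}\wh W\to V$ lying over $\alpha_\eps:\wh W\to W$. A morphism of torsors is an isomorphism, so $\alpha_0^*V$ and $\alpha_\eps^*V$ become isomorphic over $\wh W$.

In other words, the finite \'etale $W_E$-scheme $J=\underline{\mathrm{Isom}}_\Gamma(\alpha_0^*V,\alpha_\eps^*V)$ has a section over $\wh W$. By \ref{perturb}, the map $J\times_{W_E}\wh W\to J$ is quasi-compact and faithfully flat with connected fibers, so it is bijective on connected components. The image of the section, which is open and closed, is therefore the preimage of an open and closed subscheme $J'$ of $J$. The map $J'\to W_E$ becomes an isomorphism over $\wh W$, so it is an isomorphism. Hence $J$ has a section over $W_E$.
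\end{proof}

\section{Bound for the monodromy of nearby cycles}

\subsection{}\label{nearby}
In this section, $S=\Spec R$ is a henselian trait of characteristic $p$ with perfect residue field, and $K=\Frac R$. We keep the notation $s$, $\eta$, $G$, $\Lambda$ of the introduction. Let $f:X\to S$ be of finite type, and let $\mathscr G$ be a constructible sheaf of $\Lambda$-modules on $X$. By Deligne \cite[Th.~3.2, Prop.~3.7]{DeligneFinitude}, the sheaves $R^i\Psi(\mathscr G,f)$ on the geometric special fiber $X_{\bar s}$ are constructible, and their formation commutes with surjective base changes of henselian traits. If $R$ is strictly henselian and $x$ is a closed point of $X_s$, their definition gives
\begin{equation}\label{stalk}
R^i\Psi(\mathscr G,f)_x=H^i\bigl(\Spec(\sO^h_{X,x}\otimes_R\overline K),\mathscr G\bigr).
\end{equation}
Here $\overline K$ may be taken to be an algebraic closure of $K$, since \'etale cohomology is unchanged by purely inseparable extensions.

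\subsection{}\label{semistable}
A \emph{semi-stable pair} over $S$ consists of an $S$-scheme $X$ of finite type and a reduced closed subscheme $Z$ of the following form. \'Etale locally, $X$ is \'etale over
\[
\Spec R[y_1,\dots,y_d]/(y_{q+1}\cdots y_d-t)
\]
and $Z$ is defined by $t\,y_1\cdots y_m=0$, for some uniformizer $t$ of $R$ and some integers $0\leq m\leq q<d$. The \emph{horizontal part} of $Z$ is the union of its irreducible components which dominate $S$. We will use tameness along it only at its generic points.

\begin{theorem}\label{main}
Let $(X,Z)$ be a semi-stable pair over $S$, with structure map $f$, and let $j:U=X\setminus Z\to X$ be the inclusion. Let $\sF$ be a locally constant constructible sheaf of $\Lambda$-modules on $U$, tamely ramified along the horizontal part of $Z$. Denote by $r$ the largest logarithmic slope of $\sF$ at the generic points of $X_s$.

Then $G^a$ acts trivially on $R^i\Psi(j_!\sF,f)$ for all $a>r$ and all $i\geq0$.
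\end{theorem}

\begin{proof}
Step 1. We reduce to the setting of Section 3. Replace $R$ by the completion of its strict henselization. This changes neither the groups $G^a$ nor, by \ref{nearby}, the nearby cycles. Tameness is preserved by pull-back. At the generic points of $X_s$, the base change has ramification index $1$ and separable residue extension, so $r$ is unchanged by \ref{AS}(iii). Thus we may assume that $R$ is complete with algebraically closed residue field $k$.

It suffices to show that $G^a$ acts trivially on the finite module
\[
M=R^i\Psi(j_!\sF,f)_x
\]
for every closed point $x$ of $X_s$. Choose a chart at $x$ as in \ref{semistable}. Then $R=k[[t]]$, the ring $A=\sO^h_{X,x}$ is as in \ref{setting}, and $W$ is the preimage of $U$ in $\Spec A$. Let $V\to W$ be the connected Galois covering defined by the kernel of the monodromy representation of $\sF|_W$. Then $\sF|_W$ is the sheaf associated with the torsor $V$ and a faithful representation of its group $\Gamma$. The height one primes of $A$ containing $g$ lie over generic points of $Z$, with ramification index $1$ and separable residue extension. So the assumptions on $\sF$ imply \eqref{hyp}, by \ref{AS}(ii) and (iii).

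Step 2. Let $\sM$ be the \'etale sheaf on $\Spec K$ with stalk $M$. Let $E/K$ be a finite extension, and let $\eps\in E$ satisfy $v(\eps)>r$. We claim that
\begin{equation}\label{same}
\iota_\eps^*\sM\cong\iota_0^*\sM\qquad\text{on }\Spec E .
\end{equation}
Indeed, by \eqref{basechange} the square
\[
\xymatrix{
\Spec A_E[1/t]\ar[r]^-{\alpha_\eps}\ar[d]_{\phi_E}&\Spec A[1/t]\ar[d]^{\phi}\\
\Spec E\ar[r]^-{\iota_\eps}&\Spec K}
\]
is cartesian, and its left vertical arrow does not depend on $\eps$. By \eqref{stalk}, we have $\sM=R^i\phi_*(j_!\sF)$. Higher direct images commute with finite extensions of the base field, as one sees on the stalks at an algebraic closure. Hence
\[
\iota_\eps^*\sM\cong R^i\phi_{E*}\bigl(j_{E!}\,\alpha_\eps^*(\sF|_W)\bigr),
\]
where $j_E:W_E\to\Spec A_E[1/t]$ is the inclusion. The same formula holds with $0$ in place of $\eps$. Theorem \ref{invariance} gives $\alpha_\eps^*(\sF|_W)\cong\alpha_0^*(\sF|_W)$, and \eqref{same} follows.

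Step 3. Let $L/K$ be the finite Galois extension fixed by the kernel of the action of $G$ on $M$. For an embedding $\iota:K\to E$, the sheaf $\iota^*\sM$ is constant if and only if $\iota$ extends to an embedding $L\to E$.

Suppose that $G^a$ acts non-trivially on $M$ for some $a>r$. Then the largest upper numbering break $\rho$ of $L/K$ satisfies $\rho>r$. Choose a finite extension $E/L$ whose degree $e$ over $K$ satisfies $\rho-1/e>r$. By Lemma \ref{fontaine}, there is an $\eps\in E$ of valuation $\rho-1/e$ such that $\iota_\eps$ does not extend to $L$. So $\iota_\eps^*\sM$ is not constant. But $\iota_0^*\sM$ is constant, since $E$ contains $L$. This contradicts \eqref{same}.
\end{proof}

\begin{corollary}\label{global}
In the situation of Theorem \ref{main}, assume that $f$ is proper. Then $G^a$ acts trivially on $H^n_c(U_{\bar\eta},\sF)$ for all $a>r$ and all $n\geq0$.
\end{corollary}

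\begin{proof}
Proper base change gives a $G$-equivariant spectral sequence
\[
H^{n-i}\bigl(X_{\bar s},R^i\Psi(j_!\sF,f)\bigr)\Longrightarrow H^n_c(U_{\bar\eta},\sF).
\]
By Theorem \ref{main}, the group $G^a$ acts unipotently on the abutment, hence through an $\ell$-group. Since $G^a$ is a pro-$p$ group, this action is trivial.
\end{proof}

\end{document}
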